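\documentclass{amsart}
\usepackage{amsmath,amssymb,enumitem}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{mainthm}{Main Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\fg}{\mathfrak{g}}
\newcommand{\hg}{\widehat{\mathfrak{g}}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\fX}{\mathfrak{X}}
\newcommand{\BK}{\mathbb{K}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\ve}{\varepsilon}
\newcommand{\RTT}{\mathrm{RTT}}
\newcommand{\iso}{\xrightarrow{\ \sim\ }}
\newcommand{\qbinom}{\genfrac{[}{]}{0pt}{}}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title{Two-parameter quantum groups via central units}
\author{Claude}
\date{Autonomous unpublished manuscript}

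\begin{abstract}
Martin and Tsymbaliuk proved that the Drinfeld-Jimbo, new Drinfeld, and FRT presentations of two-parameter quantum groups are bicharacter twists of one-parameter algebras with a doubled Cartan part, and deduced the isomorphisms between these presentations. We give a short proof of their theorem. The doubled algebras contain central units of linearly independent degrees, and setting these units equal to $1$ is bijective on every graded component. The one-parameter isomorphisms therefore lift at once. The passage from one parameter to two then needs no triangular decomposition, Drinfeld double, crossing symmetry, or universal $R$-matrix.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

\subsection{Summary}
\

A quantum affine algebra has three standard presentations: by Chevalley generators, by Drinfeld's currents, and, in classical types, by the matrices $L^\pm(z)$ of the FRT (or RTT) construction. The first two are identified in~\cite{D,B,Da}, and the last two in~\cite{DF,JLM1,JLM2}. For the analogous identification in finite type, see~\cite{FRT,DF,KS}.

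Two-parameter versions of these algebras were studied in~\cite{BW,BGH,HRZ} and many later papers, mostly one type at a time. Hu and Pei~\cite{HP} realized the Drinfeld-Jimbo version as a twist in the sense of Artin, Schelter, and Tate~\cite{AST}. Martin and Tsymbaliuk~\cite{MT} extended this to all presentations. Their main results, stated with explicit formulas in Theorems~\ref{thm:twist},~\ref{thm:iso}, and~\ref{thm:gl} below, are as follows.

\begin{mainthm}[\cite{MT}]
Let $\fg$ be a simple Lie algebra, assumed classical whenever an RTT algebra occurs, and let $q=(r/s)^{1/2}$.

\noindent
(1) Each of $U_{r,s}(\fg)$, $U_{r,s}(\hg)$, $U^D_{r,s}(\hg)$, $U^{\RTT}_{r,s}(\fg)$, $U^{\RTT}_{r,s}(\hg)$ is the twist of the same algebra with parameters $(q,q^{-1})$ by a skew bicharacter $\zeta$.

\noindent
(2) The one-parameter isomorphisms have two-parameter versions
\[
  U_{r,s}(\hg)\iso U^D_{r,s}(\hg),\qquad U_{r,s}(\fg)\iso U^{\RTT}_{r,s}(\fg),\qquad U^D_{r,s}(\hg)\iso U^{\RTT}_{r,s}(\hg).
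\]
The second one is an isomorphism of Hopf algebras. In the last two, $\fg$ is replaced by $\gl_{n+1}$ in type $A_n$, and the Cartan part of the source is enlarged by square roots in types $C_n$ and $D_n$.
\end{mainthm}

Part (1) is a comparison of defining relations. The difficulty in part (2) is that the algebras with parameters $(q,q^{-1})$ have twice as many Cartan generators as the usual ones, so the known isomorphisms must be lifted before they can be twisted. In~\cite{MT}, each doubled algebra is embedded into a Laurent polynomial extension of the usual one, and injectivity is read off from a triangular decomposition (\cite[\S\S5.2, 6.3, 7.2, 8.2]{MT}). For the RTT algebras, that decomposition comes from a Drinfeld double. The pairing of the double requires crossing symmetry, which is derived from an evaluation of the universal $R$-matrix (\cite[Appendix~C]{MT}). Surjectivity of each lifted map is then a separate argument. We know of no other complete proof.

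We replace all of these steps by one observation. The usual algebra $\bar A$ is obtained from the doubled algebra $A$ by setting the elements
\[
  \omega_\lambda\omega'_\lambda,\qquad \ell^+_{kk}[0]\,\ell^-_{kk}[0],\qquad \gamma^{1/2}\gamma'^{\,1/2}
\]
equal to $1$. These are central homogeneous units, and the ideal is generated by a family of them with linearly independent degrees. It follows that $A\to\bar A$ maps each graded component of $A$ \emph{bijectively} onto a graded component of $\bar A$ (Lemma~\ref{lem:units}). A graded isomorphism $\bar A\iso\bar B$ therefore lifts to an isomorphism $A\iso B$, one component at a time. The only property of the $R$-matrix that this needs, besides preserving weights, is that its constant term is triangular.

Lemma~\ref{lem:units} is a standard fact about graded rings. It underlies dehomogenization~\cite{LO} and the loop algebra construction of~\cite{ABFP}. The central units in the doubled Drinfeld-Jimbo algebra are also well known, see e.g.~\cite[\S5]{HZ}. The twist, the gradings, and the formulas for the isomorphisms are those of~\cite{HP,MT}, and our proof of part~(1) is a condensed form of theirs. What is new is the use of central units to prove part~(2). We import only the one-parameter isomorphisms (Theorem~\ref{thm:one} and its analogue in Appendix~\ref{sec:A}), which~\cite{MT} imports as well. We do not revisit the applications to PBW bases and $R$-matrices given in~\cite{MT}.

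\subsection{Outline}
\

\begin{itemize}[leftmargin=0.5cm]
\item Section~\ref{sec:def} defines the algebras.
\item Section~\ref{sec:general} contains the general facts about twisting and lifting.
\item Section~\ref{sec:twist} introduces the gradings and proves part (1) of the Main Theorem.
\item Section~\ref{sec:iso} exhibits the central units and proves part (2).
\item Appendix~\ref{sec:A} treats the one remaining case of part (2), that of $\widehat{\gl}_{n+1}$.
\end{itemize}

\section{Notations and definitions}\label{sec:def}

In this Section, we write down the presentations of~\cite{MT} in a form that displays their dependence on the product $rs$.

\subsection{Parameters and root data}
\

Let $\BK$ be an algebraically closed field of characteristic zero, and let $r,s\in\BK^\times$ be such that $r/s$ is not a root of unity. Write
\[
  r=tq,\qquad s=tq^{-1},
\]
and fix compatible rational powers of $q$ and $t$. The case $t=1$, with all powers of $t$ equal to $1$, is the \textbf{Cartan-doubled} one. We put $[m]_q=\frac{q^m-q^{-m}}{q-q^{-1}}$ and $[m]_{r,s}=\frac{r^m-s^m}{r-s}=t^{m-1}[m]_q$, and define binomial coefficients accordingly.

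Let $\fg$ have simple roots $\alpha_1,\dots,\alpha_n$, Cartan matrix $(a_{ij})$, root lattice $Q$, and highest root $\theta$. Short roots have square length $2$. We set $d_i=(\alpha_i,\alpha_i)/2$, and $r_i,s_i,q_i,t_i$ denote the $d_i$-th powers of $r,s,q,t$. The Ringel form $\langle\alpha_i,\alpha_j\rangle$ equals $d_ia_{ij}$, $d_i$, $0$ for $i<j$, $i=j$, $i>j$ respectively, except that $\langle\alpha_{n-1},\alpha_n\rangle=-1$ and $\langle\alpha_n,\alpha_{n-1}\rangle=1$ in type $D_n$. Thus $(\lambda,\mu)=\langle\lambda,\mu\rangle+\langle\mu,\lambda\rangle$. Define
\begin{equation}\label{eq:zeta}
  \lambda\wedge\mu=\langle\mu,\lambda\rangle-\langle\lambda,\mu\rangle,\qquad
  \zeta(\lambda,\mu)=t^{(\lambda\wedge\mu)/2},\qquad
  \chi(\lambda,\mu)=\zeta(\lambda,\mu)^2q^{(\lambda,\mu)}=r^{\langle\mu,\lambda\rangle}s^{-\langle\lambda,\mu\rangle},
\end{equation}
and abbreviate $\zeta_{ij}=\zeta(\alpha_i,\alpha_j)$, $\chi_{ij}=\chi(\alpha_i,\alpha_j)$. In the affine setting we put $\alpha_0=\delta-\theta$, with $\delta$ in the radical of all these forms.

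In types $A_n,B_n,C_n,D_n$, let $N=n+1,\,2n+1,\,2n,\,2n$ respectively. Let $d=2$ in type $B_n$ and $d=1$ otherwise. Let $\Lambda$ be the lattice with orthogonal basis $\ve_1,\dots,\ve_n$ (and $\ve_{n+1}$ in type $A_n$), where $(\ve_i,\ve_i)=d$. In types $BCD$, set $i'=N+1-i$ and $\ve_{i'}=-\ve_i$, so that $\ve_{n+1}=0$ in type $B_n$. Then
\[
  \alpha_i=\ve_{i_-}-\ve_{i_+},\qquad (i_-,i_+)=(i,i+1),\qquad\text{except that } (n_-,n_+)=(n-1,n+1)\ \text{in type } D_n.
\]
The skew form on $\Lambda$ given on basis vectors by $\ve_i\wedge\ve_j=d$ for $i<j$ agrees with~\eqref{eq:zeta} on simple roots. We use it to extend $\zeta$ and $\chi$ to $\Lambda$. Below, $X$ denotes either $Q$ or $\Lambda$.

\subsection{The Drinfeld-Jimbo and new Drinfeld presentations}
\

For $i\ne j$, put $M=1-a_{ij}$ and
\begin{equation}\label{eq:b}
  b_{ij}(k)=\qbinom{M}{k}_{r_i,s_i}(r_is_i)^{k(k-1)/2}(rs)^{k\langle\alpha_j,\alpha_i\rangle}=\qbinom{M}{k}_{q_i}\zeta_{ij}^{2k}.
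\end{equation}
The second equality holds because the total exponent of $t$ is $d_ik(M-k)+d_ik(k-1)+2k\langle\alpha_j,\alpha_i\rangle=k(\alpha_i\wedge\alpha_j)$.

\begin{definition}
The algebra $U_{r,s}(\fg)$ is generated by $x_i^\pm$ $(1\le i\le n)$ and commuting elements $\omega_\lambda,\omega'_\lambda$ $(\lambda\in X)$. The maps $\lambda\mapsto\omega_\lambda$ and $\lambda\mapsto\omega'_\lambda$ are group homomorphisms, and
\begin{gather}
  \omega_\lambda x_j^\pm=\chi(\lambda,\alpha_j)^{\pm1}x_j^\pm\omega_\lambda,\qquad
  \omega'_\lambda x_j^\pm=\chi(\alpha_j,\lambda)^{\mp1}x_j^\pm\omega'_\lambda,\label{eq:R1}\\
  [x_i^+,x_j^-]=\delta_{ij}\frac{\omega_{\alpha_i}-\omega'_{\alpha_i}}{r_i-s_i},\label{eq:R2}\\
  \sum_{k=0}^M(-1)^kb_{ij}(k)\,(x_i^+)^{M-k}x_j^+(x_i^+)^k=0=\sum_{k=0}^M(-1)^kb_{ij}(k)\,(x_i^-)^kx_j^-(x_i^-)^{M-k}\qquad(i\neq j).\label{eq:R3}
\end{gather}
The algebra $U_{r,s}(\hg)$ is defined in the same way, with $0\le i\le n$ and $\lambda\in Q\oplus\BZ\frac{\delta}{2}$.
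\end{definition}

Both are Hopf algebras, with $\omega_\lambda,\omega'_\lambda$ grouplike and
\[
  \Delta(x_i^+)=x_i^+\otimes1+\omega_{\alpha_i}\otimes x_i^+,\qquad \Delta(x_i^-)=1\otimes x_i^-+x_i^-\otimes\omega'_{\alpha_i}.
\]
The choice $X=\Lambda$ gives $U_{r,s}(\gl_{n+1})$ in type $A_n$. In types $C_n$ and $D_n$, it adjoins the square roots mentioned in the Main Theorem.

Whenever an algebra has central invertible generators $\gamma^{1/2},\gamma'^{\,1/2}$, we write $\kappa=\gamma^{1/2}\gamma'^{\,1/2}$.

\begin{definition}
The algebra $U^D_{r,s}(\hg)$ is generated by $\omega_\lambda,\omega'_\lambda$ $(\lambda\in X)$ as above, central elements $\gamma^{\pm1/2},\gamma'^{\,\pm1/2}$, and $x^\pm_{i,m},a_{i,\ell}$ $(1\le i\le n,\ m\in\BZ,\ \ell\in\BZ\setminus\{0\})$. The $a_{i,\ell}$ commute with $\omega_\lambda,\omega'_\lambda$, the $x^\pm_{j,m}$ satisfy~\eqref{eq:R1}, and
\begin{gather}
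  [a_{i,\ell},a_{j,\ell'}]=\delta_{\ell+\ell',0}\,\frac{[\ell a_{ij}]_{q_i}}{t_i|\ell|}\,\kappa^{|\ell|}\,\frac{\gamma^{|\ell|}-\gamma'^{\,|\ell|}}{r_j-s_j},\qquad
  [a_{i,\ell},x^\pm_{j,m}]=\pm\frac{[\ell a_{ij}]_{q_i}}{t_i\ell}\,\kappa^{|\ell|}\gamma_\ell^{\pm\ell/2}\,x^\pm_{j,m+\ell},\label{eq:D1}\\
  x^\pm_{i,m+1}x^\pm_{j,m'}-\chi_{ij}^{\pm1}x^\pm_{j,m'}x^\pm_{i,m+1}=\zeta_{ij}^{\pm2}\big(\chi_{ji}^{\pm1}x^\pm_{i,m}x^\pm_{j,m'+1}-x^\pm_{j,m'+1}x^\pm_{i,m}\big),\label{eq:D2}\\
  [x^+_{i,m},x^-_{j,m'}]=\delta_{ij}\,\frac{\gamma'^{\,-m}\gamma^{-\frac{m+m'}2}\omega_{i,m+m'}-\gamma^{m'}\gamma'^{\,\frac{m+m'}2}\omega'_{i,m+m'}}{r_i-s_i}.\label{eq:D3}
\end{gather}
Here $\gamma_\ell=\gamma'$ for $\ell>0$ and $\gamma_\ell=\gamma$ for $\ell<0$, while $\omega_{i,-m}=\omega'_{i,m}=0$ for $m>0$ and
\[
  \omega_i(z)=\sum_{m\ge0}\omega_{i,m}z^{-m}=\omega_{\alpha_i}\,e^{(r_i-s_i)\sum_{\ell>0}a_{i,\ell}z^{-\ell}},\qquad
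  \omega'_i(z)=\sum_{m\ge0}\omega'_{i,-m}z^{m}=\omega'_{\alpha_i}\,e^{-(r_i-s_i)\sum_{\ell>0}a_{i,-\ell}z^{\ell}}.
\]
Finally, we impose the \textbf{loop Serre relations}. They are obtained from~\eqref{eq:R3} by replacing $x_j^\pm$ with $x^\pm_{j,m}$ and the $M$ factors $x_i^\pm$ with $x^\pm_{i,m_1},\dots,x^\pm_{i,m_M}$, and then symmetrizing in $m_1,\dots,m_M$.
\end{definition}

Note that $t_i^{-1}[\ell a_{ij}]_{q_i}=(r_is_i)^{-\ell a_{ij}/2}[\ell a_{ij}]_{r_i,s_i}$. We set $x_i^\pm(z)=\sum_mx^\pm_{i,m}z^{-m}$.

\subsection{The FRT presentation}
\

Let $\fg$ be classical, $X=\Lambda$, and $p=q^d$. In types $BCD$, define $C=\diag(c_1,\dots,c_N)$ and $\xi$ by the following table, in which $1\le i\le n$, and by $c_{n+1}=q$ in type $B_n$:
\[
\begin{array}{c|ccc}
 & c_i & c_{i'} & \xi\\ \hline
 B_n & qs^{2(i-n)} & q^{-1}r^{2(i-n)} & q^{2-4n}\\
 C_n & qs^{i-n} & -q^{-1}r^{i-n} & q^{-2-2n}\\
 D_n & ts^{i-n} & tr^{i-n} & q^{2-2n}
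\end{array}
\]
The two-parameter $R$-matrix is
\begin{equation}\label{eq:R}
  R=\sum_{i,j}\chi(\ve_i,\ve_j)^{-1}E_{ii}\otimes E_{jj}+(p^{-1}-p)\sum_{i>j}E_{ij}\otimes E_{ji}+(p-p^{-1})\sum_{i<j}c_ic_j^{-1}E_{i'j'}\otimes E_{ij},
\end{equation}
with the last sum omitted in type $A_n$. Let $\tau$ be the flip. In type $A_n$, put $R(z)=(R-z\,\tau R^{-1}\tau)/(q^{-1}-qz)$. In types $BCD$, put
\begin{equation}\label{eq:Rz}
  R(z)=f(z)\Big(p^{-1}z(z-1)\,\tau R^{-1}\tau+(1-\xi)(1-p^{-2})z\,\tau-p^{-1}\xi(z-1)R\Big),
\end{equation}
where $f\in1+z\BK[[z]]$ is determined by $f(z)^{-1}f(z\xi)^{-1}=(1-zp^2)(1-zp^{-2})(1-z\xi)(1-z\xi^{-1})$. In all types, $R(z)$ is a power series in $z$, and $R(0)$ is a nonzero multiple of $R$.

\begin{definition}
The algebra $U^{\RTT}_{r,s}(\hg)$ is generated by central elements $\gamma^{\pm1/2},\gamma'^{\,\pm1/2}$, the coefficients of $N\times N$ matrices $L^\pm(z)$ with entries $\ell^\pm_{ij}(z)=\sum_{m\ge0}\ell^\pm_{ij}[\mp m]z^{\pm m}$, and inverses of the $\ell^\pm_{ii}[0]$. The relations are $\ell^+_{ij}[0]=\ell^-_{ji}[0]=0$ for $i<j$, and
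\begin{equation}\label{eq:RLL}
\begin{split}
  R(z/w)L_1^\pm(z)L_2^\pm(w)&=L_2^\pm(w)L_1^\pm(z)R(z/w),\\
  R(z\gamma\kappa/w)L_1^+(z)L_2^-(w)&=L_2^-(w)L_1^+(z)R(z\gamma'\kappa/w).
\end{split}
\end{equation}
In types $BCD$ we also impose
\begin{equation}\label{eq:LC}
  \sum_{k}c_kc_j^{-1}\,\ell^\pm_{ik}(z)\,\ell^\pm_{j'k'}(z\xi)=\delta_{ij},
\end{equation}
and in type $B_n$ we impose $\ell^\pm_{n+1,n+1}[0]=1$. The algebra $U^{\RTT}_{r,s}(\fg)$ is defined in the same way, with constant matrices $L^\pm$, with $R$ in place of $R(z)$, and without $\gamma,\gamma'$.
\end{definition}

These are the algebras $\widetilde U(\widetilde R_{r,s}(z))$ and $\widetilde U(R_{r,s})$ of~\cite{MT}, and their type $A$ analogues. They are Hopf algebras with the usual matrix coproduct. In the affine case, $\gamma^{1/2},\gamma'^{\,1/2}$ are grouplike and
\[
  \Delta\ell^+_{ij}(z)=\sum_k\ell^+_{ik}(z\gamma_2^{3/2})\otimes\ell^+_{kj}(z\gamma_1^{1/2}),\qquad
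  \Delta\ell^-_{ij}(z)=\sum_k\ell^-_{ik}(z\gamma_2'^{\,-1/2})\otimes\ell^-_{kj}(z\gamma_1'^{\,-3/2}),
\]
where $\gamma_1=\gamma\otimes1$, $\gamma_2=1\otimes\gamma$, and similarly for $\gamma'$. We write all arguments about RTT algebras in the affine case. They apply to the finite case after deleting $z,w,\gamma,\gamma'$.

The \textbf{Gaussian generators} are defined by
\begin{equation}\label{eq:gauss}
  \ell^\pm_{ij}(z)=\sum_{k\le\min(i,j)}f^\pm_{ik}(z)\,h^\pm_k(z)\,e^\pm_{kj}(z),\qquad e^\pm_{kk}=f^\pm_{kk}=1.
\end{equation}
They are determined uniquely by elimination. One has $h_1=\ell_{11}$, $f_{i1}=\ell_{i1}h_1^{-1}$, $e_{1j}=h_1^{-1}\ell_{1j}$, and one continues with the matrix $(\ell_{ij}-\ell_{i1}\ell_{11}^{-1}\ell_{1j})_{i,j>1}$. Since $L^\pm[0]$ is triangular, this step does not change constant terms, so $h_k^\pm(z)$ has the invertible constant term $\ell^\pm_{kk}[0]$. For $1\le i\le n$, set
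\begin{equation}\label{eq:X}
  \fX_i^+(w)=e^+_{i_-i_+}(w\gamma'^{\,-1/2})-e^-_{i_-i_+}(w\gamma'^{\,1/2}\kappa),\qquad
  \fX_i^-(w)=f^+_{i_+i_-}(w\gamma^{-1/2}\kappa^{-1})-f^-_{i_+i_-}(w\gamma^{1/2}).
\end{equation}
In the finite case, these reduce to $\fX_i^+=-(\ell^-_{i_-i_-})^{-1}\ell^-_{i_-i_+}$ and $\fX_i^-=\ell^+_{i_+i_-}(\ell^+_{i_-i_-})^{-1}$.

\section{Lifting and twisting graded algebras}\label{sec:general}

This Section concerns arbitrary algebras graded by an abelian group $G$.

\subsection{Central units}
\

Let $A$ be a $G$-graded algebra. A \textbf{system of central units} for a subgroup $H\subset G$ is a finite family of central invertible homogeneous elements $\mathsf c_j\in A$ whose degrees form a $\BZ$-basis of $H$. Let
\[
  \pi\colon A\longrightarrow\bar A=A\big/\textstyle\sum_j(\mathsf c_j-1)A
\]
be the quotient map. The elements $\mathsf c_j-1$ are homogeneous modulo $H$, so $\bar A$ is graded by $G/H$.

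\begin{lemma}\label{lem:units}
For every $g\in G$, the map $\pi\colon A_g\to\bar A_{g+H}$ is bijective.
\end{lemma}

\begin{proof}
For $h\in H$, let $\mathsf c_h$ be the unique Laurent monomial in the $\mathsf c_j$ of degree $h$. Define a linear map $\rho\colon A\to A_g$ by $\rho(a)=\mathsf c_h^{-1}a$ for $a\in A_{g+h}$, $h\in H$, and by zero on all other components. Then $\rho(\mathsf c_ja)=\rho(a)$ for all $a$, so $\rho$ factors through $\bar A$. Its restriction to $\bar A_{g+H}$ is inverse to $\pi|_{A_g}$.
\end{proof}

When $G=X\times X$, or $G=X\times X\times\BZ$ with the last component ignored, we call a bialgebra $A$ \textbf{bigraded} if
\begin{equation}\label{eq:bigraded}
  \Delta(A_{\alpha,\beta})\subset\bigoplus_{\mu}A_{\alpha,\mu}\otimes A_{-\mu,\beta},\qquad \epsilon(A_{\alpha,\beta})=0\ \text{ for }\alpha+\beta\ne0.
\end{equation}

\begin{prop}\label{prop:lift}
Let $A$ and $B$ be $G$-graded algebras with systems of central units for the same subgroup $H$. Let $(y_k)$ be homogeneous generators of $A$, and let $y_k^*\in B$ be homogeneous of the same degree as $y_k$. Suppose that $\pi(y_k)\mapsto\pi(y_k^*)$ defines an algebra isomorphism $\bar\Theta\colon\bar A\iso\bar B$.

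\noindent
(a) The assignment $y_k\mapsto y_k^*$ defines a graded algebra isomorphism $\Theta\colon A\iso B$.

\noindent
(b) Suppose that $G=X\times X$, that $H\subset\{(\lambda,-\lambda)\}$, and that $A,B$ are bigraded bialgebras in which the central units are grouplike. If $\bar\Theta$ preserves coproducts, then so does $\Theta$.
\end{prop}

\begin{proof}
(a) The map $\bar\Theta$ preserves the degrees of the generators, so it restricts to bijections $\bar A_{g+H}\to\bar B_{g+H}$. By Lemma~\ref{lem:units}, there is a unique graded linear map $\Theta$ with $\pi\Theta=\bar\Theta\pi$, and it is bijective. For homogeneous $a,b$, the elements $\Theta(ab)$ and $\Theta(a)\Theta(b)$ have the same degree and the same image in $\bar B$. Hence they are equal. For the same reason, $\Theta(1)=1$ and $\Theta(y_k)=y_k^*$.

(b) For $a\in A_{\alpha,\beta}$, the element $\Delta\Theta(a)-(\Theta\otimes\Theta)\Delta(a)$ lies in $\bigoplus_\mu B_{\alpha,\mu}\otimes B_{-\mu,\beta}$ and is killed by $\pi\otimes\pi$. For fixed $\alpha$, the degrees $(\alpha,\mu)$ are distinct modulo $H$. So $\pi\otimes\pi$ is injective on this sum by Lemma~\ref{lem:units}.
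\end{proof}

\subsection{Twists}
\

Let $A$ be graded by $X\times X$. Following~\cite{AST}, its \textbf{twist} $A_\zeta$ is the same vector space with the product
\begin{equation}\label{eq:circ}
  a\circ b=\zeta(\alpha,\alpha')\,\zeta(\beta,\beta')^{-1}\,ab\qquad(a\in A_{\alpha,\beta},\ b\in A_{\alpha',\beta'}).
\end{equation}
A graded isomorphism $A\iso B$ is also an isomorphism $A_\zeta\iso B_\zeta$. If $A$ is a bigraded bialgebra, then $A_\zeta$ is a bialgebra with the same $\Delta$ and $\epsilon$, because the factors $\zeta(\mu,\mu')^{-1}$ and $\zeta(-\mu,-\mu')$ arising from~\eqref{eq:bigraded} cancel. Recall also that an algebra isomorphism between Hopf algebras which preserves coproducts automatically preserves counits and antipodes.

\begin{lemma}\label{lem:presentation}
Let $\mathcal F$ be a free algebra on homogeneous generators, and let $\varphi\colon\mathcal F\to\mathcal F_\zeta$ be an algebra homomorphism that multiplies each generator by a nonzero scalar. Let $\mathcal R,\mathcal R'\subset\mathcal F$ be sets of homogeneous elements such that $\varphi(\mathcal R')$ and $\mathcal R$ agree up to nonzero scalars. Then $\varphi$ induces an isomorphism $\mathcal F/(\mathcal R')\iso(\mathcal F/(\mathcal R))_\zeta$.
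\end{lemma}

\begin{proof}
The map $\varphi$ multiplies each word by a nonzero scalar, so it is bijective. A set of homogeneous elements generates the same ideal for both products.
\end{proof}

\section{Two-parameter algebras as twists}\label{sec:twist}

In this Section, $A_{r,s}$ denotes any of the five algebras of Section~\ref{sec:def}, and $A_{q,q^{-1}}$ denotes its version at $t=1$.

\subsection{The gradings}
\

Let $G=X\times X\times\BZ$. We call the first two components of a degree the \textbf{bidegree}, and denote the third by $\nu$. In the finite case the third component is omitted. For $1\le i\le n$ and $\lambda\in X$, set
\begin{equation}\label{eq:deg}
\begin{aligned}
  &\deg x_i^+=(\alpha_i,0,0), &&\deg x_i^-=(0,-\alpha_i,0), &&\deg\omega_{\lambda+k\delta/2}=\deg\omega'_{\lambda+k\delta/2}=(\lambda,-\lambda,-k),\\
  &\deg x_0^+=(-\theta,0,-1), &&\deg x_0^-=(0,\theta,-1), &&\deg\gamma^{1/2}=\deg\gamma'^{\,1/2}=(0,0,1),\\
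  &\deg x^+_{i,m}=(\alpha_i,0,-m), &&\deg x^-_{i,m}=(0,-\alpha_i,m), &&\deg a_{i,\ell}=(0,0,2|\ell|),
\end{aligned}
\end{equation}
and $\deg\ell^\pm_{ij}[\mp m]=(-\ve_i,\ve_j,2m)$ for $1\le i,j\le N$.

It is convenient to give each formal variable bidegree zero and some value of $\nu$. A series is then called homogeneous if all of its terms have the same degree. For instance, $\ell^\pm_{ij}(z)$ is homogeneous of degree $(-\ve_i,\ve_j,0)$ when $\nu(z)=\mp2$.

\begin{lemma}\label{lem:grading}
(a) These degrees define a $G$-grading on $A_{r,s}$. The Drinfeld-Jimbo and RTT algebras are bigraded bialgebras.

\noindent
(b) When $\nu(z)=\mp2$, the series $f^\pm_{ik}(z)$, $h_k^\pm(z)$, $e^\pm_{kj}(z)$ are homogeneous of degrees $(\ve_k-\ve_i,0,0)$, $(-\ve_k,\ve_k,0)$, $(0,\ve_j-\ve_k,0)$ respectively.
\end{lemma}

\begin{proof}
(a) The Drinfeld-Jimbo relations are visibly homogeneous, and so are the Drinfeld relations for the bidegree. As for $\nu$, both sides of the two relations~\eqref{eq:D1} have $\nu=4|\ell|$ (when $\ell'=-\ell$) and $\nu=2|\ell|\mp m$ respectively. In~\eqref{eq:D2} and in the loop Serre relations, all monomials have the same sum of mode indices. Since $\nu(\omega_{i,k})=\nu(\omega'_{i,-k})=2k$, every term of~\eqref{eq:D3} has $\nu=m'-m$.

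In~\eqref{eq:RLL} and~\eqref{eq:LC}, give the variable of each $L^\pm$ the value $\nu=\mp2$. Then every argument of $R$ has $\nu=0$. The operators $R$ and $\tau$ preserve the weight $\ve_i+\ve_j$ of the $(i,j)$-th basis vector of $\BK^N\otimes\BK^N$, hence so does $R(z)$. Thus~\eqref{eq:RLL} is homogeneous. The left side of~\eqref{eq:LC} has degree $(\ve_j-\ve_i,0,0)$, and $\ell^\pm_{n+1,n+1}[0]$ has degree zero in type $B_n$. Finally,~\eqref{eq:bigraded} is immediate on generators.

(b) The series $\ell_{i1}\ell_{11}^{-1}\ell_{1j}$ has the same degree as $\ell_{ij}$. So the elimination following~\eqref{eq:gauss} preserves degrees, and the claim follows by induction.
\end{proof}

\subsection{The twisting isomorphisms}
\

Put $\psi_i=t^{d(n-i)/2}$ for $1\le i\le n$, and also for $i=n+1$ in type $A_n$. For $i\le n$, put $\psi_{i'}=\psi_i$ in types $B_n,C_n$ and $\psi_{i'}=t^{-1}\psi_i$ in type $D_n$. In type $B_n$, put $\psi_{n+1}=1$.

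\begin{theorem}\label{thm:twist}
There is a graded algebra isomorphism $\varphi\colon A_{r,s}\iso(A_{q,q^{-1}})_\zeta$ given by
\[
  x_i^-\mapsto t_i^{-1}x_i^-,\qquad x^-_{i,m}\mapsto t_i^{-1}x^-_{i,m},\qquad a_{i,\ell}\mapsto t_i^{-1}a_{i,\ell},\qquad \ell^\pm_{ij}(z)\mapsto\psi_i^{-1}\psi_j\,\ell^\pm_{ij}(z),
\]
and fixing the other generators. For the Drinfeld-Jimbo and RTT algebras, it is an isomorphism of Hopf algebras.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:presentation}, it suffices to show that $\varphi$ turns each defining relation into a nonzero multiple of the same relation at $t=1$.

\smallskip
\noindent
$\bullet$ \textbf{Drinfeld-Jimbo and Drinfeld relations.}
Suppressing mode indices, \eqref{eq:circ} gives
\[
  x_i^\pm\circ x_j^\pm=\zeta_{ij}^{\pm1}x_i^\pm x_j^\pm,\qquad x_i^+\circ x_j^-=x_i^+x_j^-,\qquad \omega_\lambda\circ x_j^\pm=\zeta(\lambda,\alpha_j)^{\pm1}\omega_\lambda x_j^\pm,
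\]
and likewise for $\omega'_\lambda$. Reversing a product inverts its factor. The product of two Cartan elements is unchanged, as is any product with $a_{i,\ell}$, $\gamma^{1/2}$, or $\gamma'^{\,1/2}$. By~\eqref{eq:zeta}, relations~\eqref{eq:R1} and~\eqref{eq:D2} therefore become multiples of their versions at $t=1$.

In the Serre relations of either sign, the $k$-th monomial acquires the factor $\zeta_{ij}^{M-2k}$. By~\eqref{eq:b}, we have $b_{ij}(k)\zeta_{ij}^{M-2k}=\zeta_{ij}^M\qbinom{M}{k}_{q_i}$, as required. The remaining relations~\eqref{eq:R2},~\eqref{eq:D1},~\eqref{eq:D3} contain no twisted products. They match because $r_i-s_i=t_i(q_i-q_i^{-1})$, which also shows that $\varphi$ fixes $\omega_i(z)$ and $\omega'_i(z)$.

\smallskip
\noindent
$\bullet$ \textbf{RTT relations.}
Let $R_q$ and $c_i^q$ denote $R$ and $c_i$ at $t=1$. Put
\[
  F=\sum_{i,j}\zeta(\ve_i,\ve_j)E_{ii}\otimes E_{jj},\qquad S=\sum_{i,j}\psi_i\psi_jE_{ii}\otimes E_{jj}.
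\]
The table gives $c_i=c_i^q/(\psi_i\psi_{i'})$. Comparing the three sums in~\eqref{eq:R}, we get $R=S^{-1}F^{-1}R_qF^{-1}S$. Since $\tau F=F^{-1}\tau$ and $\tau S=S\tau$, the same formula relates $R(z)$ to $R_q(z)$. On the other hand, \eqref{eq:circ} gives
\[
  \varphi(L_1)\circ\varphi(L_2)=S^{-1}F\,L_1L_2\,F^{-1}S,\qquad \varphi(L_2)\circ\varphi(L_1)=S^{-1}F^{-1}L_2L_1\,FS.
\]
Hence, for any arguments $u,v$,
\[
  R(u)\,\varphi(L_1)\circ\varphi(L_2)-\varphi(L_2)\circ\varphi(L_1)\,R(v)=S^{-1}F^{-1}\big(R_q(u)L_1L_2-L_2L_1R_q(v)\big)F^{-1}S,
\]
which settles~\eqref{eq:RLL}. The left side of~\eqref{eq:LC} becomes its version at $t=1$ multiplied by $\psi_i^{-1}\psi_j\,\zeta(\ve_i,\ve_{j'})$, and this factor is $1$ for $i=j$. The relations on zero modes are clearly preserved.

\smallskip
In both cases, $\varphi$ commutes with $\Delta$ on generators.
\end{proof}

\begin{lemma}\label{lem:gauss}
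The map $\varphi$ acts on Gaussian generators by
\[
  h_k^\pm\mapsto h_k^\pm,\qquad f^\pm_{ik}\mapsto\psi_i^{-1}\psi_k\,\zeta(\ve_k,\ve_i)\,f^\pm_{ik},\qquad e^\pm_{kj}\mapsto\psi_k^{-1}\psi_j\,\zeta(\ve_k,\ve_j)\,e^\pm_{kj}.
\]
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:grading}(b), $f_{ik}h_ke_{kj}=\zeta(\ve_k,\ve_i)\zeta(\ve_k,\ve_j)\,f_{ik}\circ h_k\circ e_{kj}$. So the listed elements form a Gauss decomposition of $(\psi_i^{-1}\psi_j\ell_{ij})$ for the product $\circ$. This decomposition is unique.
\end{proof}

\section{Isomorphisms between the presentations}\label{sec:iso}

In this Section, we lift the one-parameter isomorphisms to $t=1$ and then twist them.

\subsection{Central units in the Cartan-doubled algebras}
\

Let $H=\{(2\lambda,-2\lambda,2k)\,|\,\lambda\in X,\ k\in\BZ\}\subset G$, with the last component omitted in the finite case.

\begin{prop}\label{prop:central}
The following are systems of central units for $H$ in $A_{q,q^{-1}}$:
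\begin{itemize}[leftmargin=0.7cm]
\item in the Drinfeld-Jimbo algebras, the elements $\omega_\lambda\omega'_\lambda$, with $\lambda$ in a basis of the Cartan lattice;
\item in the Drinfeld algebra, the elements $\omega_\lambda\omega'_\lambda$, with $\lambda$ in a basis of $X$, together with $\kappa$;
\item in the RTT algebras, the elements $\ell^+_{kk}[0]\ell^-_{kk}[0]$, with $\ve_k$ in the basis of $\Lambda$, together with $\kappa$ in the affine case.
\end{itemize}
\end{prop}

\begin{proof}
By~\eqref{eq:deg}, the degrees form a basis of $H$. At $t=1$ the form $\chi$ is symmetric, so $\omega_\lambda\omega'_\lambda$ is central by~\eqref{eq:R1}.

It remains to treat $\ell^+_{kk}[0]\ell^-_{kk}[0]$. Take the constant term in $z$ of the relations~\eqref{eq:RLL} that contain $L_1^+(z)$, and the constant term in $w^{-1}$ of those that contain $L_2^-(w)$. This gives
\begin{equation}\label{eq:zero}
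  R\,L_1^+[0]\,L_2^\pm(w)=L_2^\pm(w)\,L_1^+[0]\,R,\qquad R\,L_1^\pm(z)\,L_2^-[0]=L_2^-[0]\,L_1^\pm(z)\,R.
\end{equation}
By~\eqref{eq:R}, the matrix $R$ is lower triangular in the first tensor factor and upper triangular in the second. In either factor, its $k$-th diagonal block is $K_k=\sum_jq^{-(\ve_k,\ve_j)}E_{jj}$.

Thus all matrices in the first equation of~\eqref{eq:zero} are lower triangular in the first factor, and all matrices in the second equation are upper triangular in the second factor. Taking $k$-th diagonal blocks, we obtain
\[
  K_k\,\ell^+_{kk}[0]\,L^\pm(w)=L^\pm(w)\,\ell^+_{kk}[0]\,K_k,\qquad K_k\,L^\pm(z)\,\ell^-_{kk}[0]=\ell^-_{kk}[0]\,L^\pm(z)\,K_k.
\]
So conjugation by $\ell^+_{kk}[0]$ multiplies $\ell^\pm_{ij}(z)$ by $q^{(\ve_k,\ve_i-\ve_j)}$, and conjugation by $\ell^-_{kk}[0]$ multiplies it by the inverse scalar. Hence their product is central.
\end{proof}

We denote the corresponding quotients by $\bar U(\fg)$, $\bar U(\hg)$, $\bar U^D(\hg)$, $\bar U^{\RTT}(\fg)$, $\bar U^{\RTT}(\hg)$. They are obtained by imposing
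\[
  \omega'_\lambda=\omega_\lambda^{-1},\qquad \gamma'^{\,1/2}=\gamma^{-1/2},\qquad \ell^+_{kk}[0]\ell^-_{kk}[0]=1\quad(1\le k\le N).
\]
In types $BCD$, the last relation for $k>n$ follows from the others. Indeed, the constant term of~\eqref{eq:LC} with $i=j=k$ reads $\ell^\pm_{kk}[0]\ell^\pm_{k'k'}[0]=1$, and $\ell^\pm_{n+1,n+1}[0]=1$ in type $B_n$. These quotients are therefore the usual one-parameter algebras, with Cartan lattice $X$ (or $Q\oplus\BZ\frac\delta2$ for $\bar U(\hg)$).

\subsection{The formulas}
\

Fix indices $j_1,\dots,j_{\mathsf h}$ such that each $\beta_k=\alpha_{j_1}+\dots+\alpha_{j_k}$ is a root and $\beta_{\mathsf h}=\theta$. Put $\sigma=\sum_{k<\mathsf h}(\beta_k,\alpha_{j_{k+1}})$. Define $Y^\pm=Y^\pm_{\mathsf h}\in U^D_{r,s}(\hg)$ by $Y_1^\pm=x^\pm_{j_1,\mp1}$ and, with $j=j_{k+1}$,
\[
  Y^+_{k+1}=x^+_{j,0}Y^+_k-\chi(\alpha_j,\beta_k)\,Y_k^+x^+_{j,0},\qquad
  Y^-_{k+1}=x^-_{j,0}Y^-_k-\chi(\beta_k,\alpha_j)\,Y_k^-x^-_{j,0}.
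\]
For classical $\fg$, put $u_i^\pm=1$ and $m_i=di$, with the following exceptions for $i=n$:
\[
\begin{array}{c|ccc}
 & u_n^+ & u_n^- & m_n\\ \hline
 B_n & t\,q^{-1/2}[2]_q^{-1/2} & q^{1/2}[2]_q^{-1/2} & 2n\\
 C_n & t^2 & 1 & n+1\\
 D_n & 1 & t^2 & n-1
\end{array}
\]
We consider three assignments.

\medskip
\noindent
\textbf{(I)} From $U_{r,s}(\hg)$ to $U^D_{r,s}(\hg)$, for any $\fg$ and $X=Q$. With $1\le i\le n$, $\lambda\in Q$, and a constant $\mathsf a\in\BK^\times$:
\begin{gather*}
  x_i^\pm\mapsto x^\pm_{i,0},\qquad \omega_\lambda\mapsto\omega_\lambda,\qquad \omega'_\lambda\mapsto\omega'_\lambda,\qquad \omega_{\delta/2}\mapsto\gamma'^{\,-1/2},\qquad \omega'_{\delta/2}\mapsto\gamma^{-1/2},\\
  x_0^+\mapsto Y^-\gamma'^{\,-1}\omega_{-\theta},\qquad x_0^-\mapsto\mathsf a\,(-r)^{-\sigma}\gamma^{-1}\omega'_{-\theta}\,Y^+.
\end{gather*}

\noindent
\textbf{(II)} From $U_{r,s}(\fg)$ to $U^{\RTT}_{r,s}(\fg)$, in types $ABCD$ with $X=\Lambda$:
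\[
  \omega_{\ve_k}\mapsto(\ell^+_{kk})^{-1},\qquad \omega'_{\ve_k}\mapsto(\ell^-_{kk})^{-1},\qquad x_i^\pm\mapsto\frac{u_i^\pm}{r_i-s_i}\,\fX_i^\mp.
\]

\noindent
\textbf{(III)} From $U^D_{r,s}(\hg)$ to $U^{\RTT}_{r,s}(\hg)$, in types $BCD$ with $X=\Lambda$. With $w=z^{-1}q^{m_i}$:
\begin{gather*}
  \gamma^{1/2}\mapsto\gamma'^{\,1/2},\qquad \gamma'^{\,1/2}\mapsto\gamma^{1/2},\qquad \omega_{\ve_k}\mapsto\ell^+_{kk}[0]^{-1},\qquad \omega'_{\ve_k}\mapsto\ell^-_{kk}[0]^{-1},\\
  \omega_i(z)\mapsto h^+_{i_+}(w)h^+_{i_-}(w)^{-1},\qquad \omega'_i(z)\mapsto h^-_{i_+}(w)h^-_{i_-}(w)^{-1},\qquad x_i^\pm(z)\mapsto\frac{u_i^\pm}{r_i-s_i}\,\fX_i^\mp(w).
\end{gather*}

The classical results that we take as known are the following.

\begin{theorem}[One-parameter isomorphisms]\label{thm:one}
Let $q$ be transcendental over $\mathbb Q$. At $t=1$, and for a suitable constant $\mathsf a$, the assignments (I), (II), (III) define algebra isomorphisms
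\[
  \bar U(\hg)\iso\bar U^D(\hg),\qquad \bar U(\fg)\iso\bar U^{\RTT}(\fg),\qquad \bar U^D(\hg)\iso\bar U^{\RTT}(\hg).
\]
The second one is an isomorphism of Hopf algebras.
\end{theorem}

The first isomorphism is Drinfeld's~\cite{D}, proved in~\cite{B,Da}. For this form of it, see~\cite[Theorem~12.2.1]{CP} and~\cite[Theorem~2.2]{Ji}. For the second, see~\cite{FRT}, \cite[Theorem~2.1]{DF}, and~\cite[\S8.5]{KS}. Its constants are those of the zero modes in~(III).

The third is the Main Theorem of~\cite{JLM1,JLM2}, composed with the involution
\[
  x^\pm_{i,m}\mapsto x^\mp_{i,-m},\qquad a_{i,\ell}\mapsto-a_{i,-\ell},\qquad \omega_\lambda\mapsto\omega_{-\lambda},\qquad \gamma^{1/2}\mapsto\gamma^{-1/2}
\]
of $\bar U^D(\hg)$. In types $C_n$ and $D_n$, the matrix~\eqref{eq:Rz} at $t=1$ is their $R(u)$. In type $B_n$, one replaces their $q$ by $q^2$, and their $L^\pm$ is $T^{-1}L^\pm T$ with $T=\diag(1,\dots,1,q^{1/2},1,\dots,1)$. The square roots of Cartan elements and the normalization $\ell^\pm_{n+1,n+1}[0]=1$ appear in \S2.2 of those papers. All three statements are used in this same form in~\cite{MT}.

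\subsection{The two-parameter isomorphisms}
\

\begin{theorem}\label{thm:iso}
Let $q$ be transcendental, or more generally any value, not a root of unity, for which the corresponding statement of Theorem~\ref{thm:one} holds. Then, for every $t$, the assignments (I), (II), (III) define algebra isomorphisms
\[
  U_{r,s}(\hg)\iso U^D_{r,s}(\hg),\qquad U_{r,s}(\fg)\iso U^{\RTT}_{r,s}(\fg),\qquad U^D_{r,s}(\hg)\iso U^{\RTT}_{r,s}(\hg),
\]
with the constant $\mathsf a$ of Theorem~\ref{thm:one}. The second one is an isomorphism of Hopf algebras.
\end{theorem}

\begin{proof}
\emph{Step 1: the case $t=1$.} The elements on which each assignment is defined, together with inverses of the invertible ones, generate its source. By Propositions~\ref{prop:lift} and~\ref{prop:central} and Theorem~\ref{thm:one}, we only need to check that the assignments preserve degrees.

In (I), we have $\deg Y^+=(\theta,0,1)$ and $\deg Y^-=(0,-\theta,1)$, while $\gamma'^{\,-1}\omega_{-\theta}$ and $\gamma^{-1}\omega'_{-\theta}$ have degree $(-\theta,\theta,-2)$. So the images of $x_0^+$ and $x_0^-$ have degrees $(-\theta,0,-1)$ and $(0,\theta,-1)$. The other generators are clear.

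In (II) and (III), the bidegrees agree by Lemma~\ref{lem:grading}(b), since $\alpha_i=\ve_{i_-}-\ve_{i_+}$. It remains to check $\nu$ in~(III). The series $\omega_i(z)$ is homogeneous with $\nu=0$ when $\nu(z)=2$. Then $\nu(w)=-2$, so the same holds for $h^+_k(w)$. The case of $\omega'_i(z)$ is symmetric. The series $x_i^\pm(z)$ is homogeneous with $\nu=0$ when $\nu(z)=\mp1$, that is, $\nu(w)=\pm1$. The two arguments in the formula~\eqref{eq:X} for $\fX_i^\mp(w)$ then have $\nu=-2$ and $\nu=2$, in this order. So $\fX_i^\mp(w)$ is homogeneous with $\nu=0$ as well.

We thus obtain graded isomorphisms $\Theta_q$. In case (II), $\Theta_q$ preserves coproducts by Proposition~\ref{prop:lift}(b).

\smallskip
\noindent
\emph{Step 2: general $t$.} Being graded, $\Theta_q$ is also an isomorphism between the twisted algebras. By Theorem~\ref{thm:twist}, the composition $\Theta=\varphi^{-1}\Theta_q\varphi$ is an isomorphism between the two-parameter algebras, and a Hopf isomorphism in case~(II). We compute it on generators. Products of elements whose bidegrees have the form $(\lambda,-\lambda)$ are not twisted. So $\Theta$ acts as stated on all Cartan elements and Cartan currents, by Lemma~\ref{lem:gauss}.

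In (II) and (III), Lemma~\ref{lem:gauss} gives $\varphi(\fX_i^\mp)=t^{\mu_i^\pm}\fX_i^\mp$, where $t^{\mu_i^\pm}=\zeta(\ve_{i_-},\ve_{i_+})\,(\psi_{i_-}/\psi_{i_+})^{\pm1}$. Hence $\Theta$ sends $x_i^\pm$ to $\frac{v_i^\pm}{r_i-s_i}\fX_i^\mp$, where
\[
  v_i^+=t^{d_i-\mu_i^+}\,u_i^+|_{t=1},\qquad v_i^-=t^{-\mu_i^-}\,u_i^-|_{t=1}.
\]
The exponents are as follows:
\[
\begin{array}{c|cccc}
 & \zeta(\ve_{i_-},\ve_{i_+}) & \psi_{i_-}/\psi_{i_+} & d_i & (\mu_i^+,\mu_i^-)\\ \hline
 i<n,\text{ or type }A_n & t^{d/2} & t^{d/2} & d & (d,0)\\
 i=n,\text{ type }B_n & 1 & 1 & 1 & (0,0)\\
 i=n,\text{ type }C_n & 1 & 1 & 2 & (0,0)\\
 i=n,\text{ type }D_n & t^{-1/2} & t^{3/2} & 1 & (1,-2)
\end{array}
\]
In every case $v_i^\pm=u_i^\pm$, as claimed.

In (I), clearly $\Theta(x_i^\pm)=x^\pm_{i,0}$ for $i\ne0$. Let $Y_q^\pm$ denote $Y^\pm$ at $t=1$, and put $b=\prod_{k<\mathsf h}\zeta(\beta_k,\alpha_{j_{k+1}})$. By~\eqref{eq:zeta} and~\eqref{eq:circ}, the $k$-th twisted bracket in $Y^\pm$ equals $\zeta(\beta_k,\alpha_{j_{k+1}})^{\mp1}$ times the bracket at $t=1$. Expanding $(\theta,\theta)$ gives $\sum_kd_{j_k}=d_0-\sigma$. Therefore
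\[
  \varphi(Y^+)=b^{-1}Y_q^+,\qquad \varphi(Y^-)=c^{-1}Y_q^-,\qquad\text{where}\quad c=b^{-1}t^{d_0-\sigma}.
\]
The products of $Y^\pm$ with $\omega_{-\theta},\omega'_{-\theta}$ are not twisted, since $\zeta(\theta,\theta)=1$. Using $t^{-d_0}b\,q^{-\sigma}=c^{-1}r^{-\sigma}$, we get
\[
  \Theta(x_0^+)=c\,Y^-\gamma'^{\,-1}\omega_{-\theta},\qquad \Theta(x_0^-)=c^{-1}\mathsf a\,(-r)^{-\sigma}\gamma^{-1}\omega'_{-\theta}\,Y^+.
\]
Composing $\Theta$ with the automorphism $x_0^\pm\mapsto c^{\mp1}x_0^\pm$ of $U_{r,s}(\hg)$ yields (I).
\end{proof}

\begin{remark}
In~\cite[\S7.3]{MT}, the central square roots adjoined to $U_{r,s}(\hg)$ are named by $\gamma=\omega_\delta$ and $\gamma'=\omega'_\delta$. The formulas given there for $\omega_0,\omega'_0$, which agree with (I), require instead $\gamma'=\omega_\delta^{-1}$ and $\gamma=(\omega'_\delta)^{-1}$, as in~\cite[\S2]{HRX}. The extended algebra is the same either way.
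\end{remark}

\begin{remark}
The four key embeddings of~\cite{MT} are not needed above, but they also follow from Lemma~\ref{lem:units}. Each of them sends $a$ of degree $(\alpha,\beta,\nu)$ to $\pi(a)\otimes L_{\alpha-\beta-\nu\delta}$, where the $L_\mu$ form the basis of a group algebra. This map is injective because $(\alpha,\beta,\nu)\mapsto\alpha-\beta-\nu\delta$ is injective on $H$.
\end{remark}

\appendix

\section{The affine algebra of type $A$}\label{sec:A}

In type $A_n$, the algebra $U^{\RTT}_{r,s}(\hg)$ corresponds to $\widehat{\gl}_{n+1}$, whose Drinfeld presentation has different generators. We show here that the same two steps apply to it.

Put $g(u)=\frac{r-su}{1-u}$ and $g'(u)=\frac{s-ru}{1-u}$, expanded in powers of $u$. Let $(g_{ji},g'_{ji})$ equal $(g,g')$ for $j=i$, $(g',g)$ for $j=i+1$, and $(1,1)$ otherwise. Let $\delta(u)=\sum_{m\in\BZ}u^m$.

\begin{definition}[{\cite[Appendix A]{MT}}]
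The algebra $U^D_{r,s}(\widehat{\gl}_{n+1})$ is generated by central elements $\gamma^{\pm1/2},\gamma'^{\,\pm1/2}$, the coefficients of
\[
  x_i^\pm(z)=\sum_{m\in\BZ}x^\pm_{i,m}z^{-m}\quad(1\le i\le n),\qquad k_j(z)=\sum_{\ell\ge0}k_{j,\ell}z^{-\ell},\quad k'_j(z)=\sum_{\ell\ge0}k'_{j,-\ell}z^{\ell}\quad(1\le j\le n+1),
\]
and inverses of $k_{j,0},k'_{j,0}$. The relations are the loop Serre relations and
\begin{gather*}
  [k_i(z),k_j(w)]=[k'_i(z),k'_j(w)]=[k_i(z),k'_i(w)]=[k_{i,0},k'_{j,0}]=0,\\
  g(w\gamma\kappa/z)^{-1}k_i(z)k'_j(w)=g(w\gamma'\kappa/z)^{-1}k'_j(w)k_i(z)\qquad(i<j),\\
  g'(z\gamma\kappa/w)^{-1}k'_i(z)k_j(w)=g'(z\gamma'\kappa/w)^{-1}k_j(w)k'_i(z)\qquad(i<j),\\
  k_j(z)x_i^+(w)=g_{ji}(w\gamma^{1/2}/z)\,x_i^+(w)k_j(z),\qquad k_j(z)x_i^-(w)=g_{ji}(w\gamma'^{\,1/2}\kappa/z)^{-1}x_i^-(w)k_j(z),\\
  k'_j(z)x_i^+(w)=g'_{ji}(z\gamma^{1/2}\kappa/w)\,x_i^+(w)k'_j(z),\qquad k'_j(z)x_i^-(w)=g'_{ji}(z\gamma'^{\,1/2}/w)^{-1}x_i^-(w)k'_j(z),\\
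  (zq^{\pm2}-w)\,x_i^\pm(z)x_i^\pm(w)=(z-wq^{\pm2})\,x_i^\pm(w)x_i^\pm(z),\\
  (z-w)x_i^+(z)x^+_{i+1}(w)=(zr-ws)x^+_{i+1}(w)x_i^+(z),\qquad (z-w)x^-_{i+1}(w)x_i^-(z)=(zr-ws)x_i^-(z)x^-_{i+1}(w),\\
  [x_i^+(z),x_j^-(w)]=\delta_{ij}\frac{q-q^{-1}}{t}\Big(\delta\big(\tfrac{z}{w\gamma}\big)\,(k'_{i+1}k_i'^{\,-1})(w\gamma'^{\,-1/2})-\delta\big(\tfrac{z}{w\gamma'}\big)\,(k_{i+1}k_i^{-1})(z\gamma^{1/2})\Big).
\end{gather*}
\end{definition}

Consider the assignment
\begin{equation}\label{eq:IV}
  \gamma^{1/2}\mapsto\gamma^{1/2},\quad \gamma'^{\,1/2}\mapsto\gamma'^{\,1/2},\quad k_j(z)\mapsto h_j^-(z),\quad k'_j(z)\mapsto h_j^+(z),\quad x_i^\pm(z)\mapsto t^{-1}\fX_i^\mp(z).
\end{equation}
The one-parameter result we take as known is the Main Theorem of~\cite{DF}, in the conventions of~\cite[Appendix~A]{MT}. It states that, for transcendental $q$ and $t=1$, the assignment~\eqref{eq:IV} is an isomorphism from the quotient by $\kappa=1$ and $k_{j,0}k'_{j,0}=1$ onto $\bar U^{\RTT}(\hg)$.

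\begin{theorem}\label{thm:gl}
(a) Sending $x_i^-(z)\mapsto t^{-1}x_i^-(z)$ and fixing the other generators gives an algebra isomorphism $\varphi\colon U^D_{r,s}(\widehat{\gl}_{n+1})\iso U^D_{q,q^{-1}}(\widehat{\gl}_{n+1})_\zeta$.

\noindent
(b) If $q$ is transcendental, or is any value for which the one-parameter statement holds, then~\eqref{eq:IV} defines an algebra isomorphism $U^D_{r,s}(\widehat{\gl}_{n+1})\iso U^{\RTT}_{r,s}(\hg)$ for every $t$.
\end{theorem}

\begin{proof}
Give $\gamma^{1/2},\gamma'^{\,1/2}$ the degree $(0,0,1)$. Give $x_i^+(z)$, $x_i^-(z)$, $k_j(z)$, $k'_j(z)$ the degrees $(\alpha_i,0,0)$, $(0,-\alpha_i,0)$, $(-\ve_j,\ve_j,0)$, $(-\ve_j,\ve_j,0)$, when $\nu(z)=1,-1,2,-2$ respectively. Then every argument of $g$, $g'$, $g_{ji}$, $g'_{ji}$, $\delta$ in the relations has $\nu=0$. In the last relation, the arguments of $k'$ and $k$ have $\nu=-2$ and $\nu=2$. So all relations are homogeneous.

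(a) We have $\zeta_{i,i+1}^2=t$. Also, $\zeta(\ve_j,\alpha_i)^{-2}$ equals $t$ for $j\in\{i,i+1\}$ and $1$ otherwise. Each of $g$, $g'$, and $zr-ws$ is $t$ times its value at $t=1$, so these factors of $t$ are exactly those produced by the twist. The factor $t^{-1}$ in the last relation is absorbed by $\varphi$. The Serre relations were treated in Theorem~\ref{thm:twist}, and the other relations are unchanged. Now apply Lemma~\ref{lem:presentation}.

(b) First let $t=1$. Taking constant terms in the relations shows that $k_{j,0}$ and $k'_{j,0}$ commute with all $k_i(z)$ and $k'_i(z)$. It also shows that they conjugate $x_i^\pm(w)$ by the scalars $g_{ji}(0)^{\pm1}$ and $g'_{ji}(0)^{\pm1}$, which are mutually inverse. So $\kappa$ and the $k_{j,0}k'_{j,0}$ form a system of central units for $H$. The assignment~\eqref{eq:IV} preserves degrees, by Lemma~\ref{lem:grading}(b) and the homogeneity of $\fX_i^\mp$ shown in the proof of Theorem~\ref{thm:iso}. By Proposition~\ref{prop:lift}, it defines a graded isomorphism $\Theta_q$.

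For general $t$, Lemma~\ref{lem:gauss} gives $\varphi(h_j^\pm)=h_j^\pm$, $\varphi(\fX_i^-)=t\fX_i^-$, and $\varphi(\fX_i^+)=\fX_i^+$. Hence the isomorphism $\varphi^{-1}\Theta_q\varphi$ is given by~\eqref{eq:IV}.
\end{proof}

\end{document}
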